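# Index, exactness and regular variation of the stationary tail of iterated random Lipschitz functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a stationary law of the Markov chain generated by iid random Lipschitz maps of a metric space. By comparison with two scalar recursions, Alsmeyer confined the tail indices of $\pi$ to an interval. We give a smaller interval, which is optimal, and a criterion for an exact index in terms of expectations. We then determine the index for all maps which, in some $\mathbb R^m$-valued chart, stay within bounded distance of a random matrix $A$. No irreducibility, proximality or invertibility is assumed. With $\kappa$ the Kesten exponent of the relevant part of $A$, the tail lies between constant multiples of $t^{-\kappa}$ and $t^{-\kappa}(\log t)^{(m-1)(\kappa\vee1)}$. The index is exact if and only if the $\kappa$-th moments of the matrix products are bounded, and the rescaled law then converges under a nonarithmeticity condition. For irreducible $A$, errors that are merely sublinear still give regular variation.

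## 1 Introduction

Random maps that contract on average but expand now and then tend to have heavy-tailed stationary laws. This was shown by Kesten [16] for affine maps and by Goldie [14] for nearly linear maps of the real line. Alsmeyer [1] extended it to metric spaces by a sandwich argument. His bounds meet essentially only if each map stretches all remote points by the same factor, which already excludes most affine recursions in the plane. Our aim is to remove this restriction.

Let $(\mathbb X,d)$ be a complete separable metric space and $\Psi,\Psi_1,\Psi_2,\dots$ iid random Lipschitz maps of $\mathbb X$. Put $\Psi_{n:1}=\Psi_n\circ\dots\circ\Psi_1$, $X_n=\Psi_{n:1}(X_0)$ and $Pf(x)=\mathbb Ef(\Psi(x))$. Throughout, $X_0$ is independent of the maps and has a stationary law $\pi$, which need not be unique.

In [1, Thm. 5.1], the distance $d(x_0,X_n)$ is squeezed between two monotone scalar systems. The natural choice of these systems uses the least and the largest stretching factor of $\Psi$ outside a ball. It gives an interval for the tail indices [1, Thm. 5.3], and an exact index when both systems have the same slope [1, Thm. 5.4]. We improve on this as follows.

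- Theorem 5.1 replaces pathwise extreme factors by moments of $n$-step ratios. The resulting interval is contained in the one of [1], and it also bounds ratios of tail probabilities.
- Theorem 5.3 gives an exact index without any pathwise lower bound.
- Theorem 5.4, the main result, closes the gap for maps within bounded distance of an arbitrary random matrix, and characterizes exactness. Its scalar case contains [1, Thm. 5.4] under the same moment conditions.
- Theorem 5.5 proves regular variation for sublinear errors, with no rate required.

The closest earlier results impose structure on the linear part. For affine recursions, it is assumed to be nonnegative [16], to satisfy density conditions [3], to be a similarity [8], or to be invertible, strongly irreducible and proximal [15]. Triangular matrices are treated in [10, 11, 20], where logarithmic factors can appear [10, 11]. Lipschitz maps close to similarities are studied in [21], and maps of the line with two slopes in [2]. The role of unbounded support for positivity of the constant appears in [2, 7]. Kittle and Kogler [18] obtain some polynomial upper bound on metric spaces and ask how proximality can be weakened. For real chains with converging jump laws, integral conditions like ours are known [12, 19], and Cline [9] proves regular variation for first-order nonlinear AR-ARCH models.

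Several ideas below are borrowed. Two-sided drift conditions are a standard source of tail bounds, see [5], and their link with moment exponents goes back at least to [4]. The harmonic function of Section 4 plays the same role as in [15, 16]. The maximum principle there is in the tradition of Choquet–Deny and Kesten [17]. Limit points of rescaled invariant measures are used as in [6], and the integrability condition of Proposition 4.3 is modelled on Goldie's.

## 2 Tail index and growth exponents

A *gauge* is a measurable function $V:\mathbb X\to[0,\infty)$, the main example being $d(x_0,\cdot)$. Put $T(t)=\pi(V>t)$, and call $V$ *unbounded* if $T(t)>0$ for all $t$. The lower and upper tail index are
$$\vartheta_*=\liminf_{t\to\infty}\frac{-\log T(t)}{\log t},\qquad \vartheta^*=\limsup_{t\to\infty}\frac{-\log T(t)}{\log t}.$$
A common value $\vartheta$ is the *tail index*. It is *exact* if $T(t)\asymp t^{-\vartheta}$ for $t\ge1$.

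We say that $(G_s)$ holds if there is a random variable $L$ with $\mathbb EL^s<\infty$ and
$$1+V(\Psi(x))\le L\,(1+V(x)),\qquad x\in\mathbb X.\tag{2.1}$$
For $V=d(x_0,\cdot)$, one candidate is $L=\mathrm{Lip}(\Psi)\vee(1+V(\Psi(x_0)))$. Let $\Lambda_n(x)=V(\Psi_{n:1}(x))/V(x)$. An exponent $s>0$ is called

- *contracting* if $(G_s)$ holds and $\limsup_{V(x)\to\infty}\mathbb E\Lambda_n(x)^s<1$ for some $n$;
- *expanding* if $\liminf_{V(x)\to\infty}\mathbb E(\Lambda_n(x)\wedge N)^s>1$ for some $n$ and $N$.

Let $\beta\in[0,\infty]$ be the supremum of the contracting exponents and $\alpha\in[0,\infty]$ the infimum of the expanding ones. By Jensen's inequality, every $s\in(0,\beta)$ is contracting and every $s>\alpha$ is expanding.

Inequalities involving $\Psi(x)$ are meant almost surely for each $x$. Auxiliary variables such as $L$ are sampled jointly with $\Psi$, in an iid fashion. The proofs use no topology on $\mathbb X$. We may therefore discard $\pi$-null sets, since every set of full measure contains an absorbing set of full measure. The positive constants $c,C$ may change from line to line.

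## 3 Two basic lemmata

**Lemma 3.1.**

(a) If $s$ is contracting, then $\pi(V^s)<\infty$.

(b) If $V$ is unbounded and $p$ is expanding, then for $\lambda,t\ge1$
$$T(\lambda t)\ge c\lambda^{-p}T(t),\qquad \pi\big((1+V)^p;V\le t\big)\le Ct^pT(t).$$

(c) If moreover $(G_p)$ holds and $s<p$ is contracting, then $T(\lambda t)\le C\lambda^{-s}T(t)$ for $\lambda,t\ge1$.

*Proof.* The law $\pi$ is stationary for $\Psi_{n:1}$, which satisfies (2.1) with $L_n\cdots L_1$. So we may take $n=1$ in each part.

(a) We have $PV^s\le(1-b)V^s+C$ for some $b\in(0,1)$. Hence
$$\pi(V^s\wedge N)\le\pi\big(((1-b)^jV^s+C/b)\wedge N\big)$$
for all $j$ and $N$. Let $j\to\infty$ and then $N\to\infty$.

(b) Choose $b>0$ and $N,r\ge1$ such that $\mathbb E(\Lambda_1(x)\wedge N)^p\ge1+b$ when $V(x)>r$. For $u\ge t\ge r$, put $g=((V\wedge Nu)^p-t^p)^+$. Then $Pg-g$ is at least $0$ on $\{V\le t\}$, at least $bV^p$ on $\{t<V\le u\}$, and at least $-(Nu)^p$ on $\{V>u\}$. As $\pi(Pg-g)=0$,
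$$b\,\pi(V^p;t<V\le u)\le(Nu)^pT(u).$$
This gives $t^pT(t)\le Cu^pT(u)$. Taking $t=r$ shows that $u^pT(u)\ge c$ and yields the second assertion. Arguments in $[1,r]$ only affect the constants, because $T(r)>0$.

(c) For large $t$, stationarity and a split according to whether $V(X_0)>t$ give
$$\pi(V^s;V>t)\le(1-b)\,\pi(V^s;V>t)+t^{s-p}\,\mathbb EL^p\;\pi\big((1+V)^p;V\le t\big).$$
By (a) and (b), $\pi(V^s;V>t)\le Ct^sT(t)$. Now apply Markov's inequality. ∎

For $\theta\in(0,1)$ and $t>0$, define
$$\varphi_t(u)=u\wedge t^{1-\theta}u^\theta,\qquad \chi_t(u)=u-\varphi_t(u)\in[0,u\mathbf 1_{\{u>t\}}].$$

**Lemma 3.2.** Let $h$ be a gauge with $Ph^\theta\le(1-b)h^\theta$ on $\{h>t\}$ and $Ph$ bounded on $\{h\le t\}$. Then $D_t=\varphi_t(h)-P\varphi_t(h)$ satisfies
$$b\,t^{1-\theta}h^\theta\le D_t\le t^{1-\theta}h^\theta\ \text{ on }\{h>t\},\qquad D_t=h-Ph+P\chi_t(h)\ \text{ on }\{h\le t\}.\tag{3.1}$$
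If $\pi(h^\theta)<\infty$ and $K(t)=t^{1-\theta}\pi(h^\theta;h>t)$, then
$$bK(t)\le\pi(Ph-h;h\le t)-\pi(P\chi_t(h);h\le t)\le K(t).\tag{3.2}$$

*Proof.* We have $0\le\varphi_t(u)\le t^{1-\theta}u^\theta$, with equality on the right for $u>t$, and $\varphi_t(u)=u$ for $u\le t$. This gives (3.1). Then (3.2) follows from $\pi(D_t)=0$. ∎

We will also use (3.1) for the linear chain $x\mapsto\Pi_nx$ introduced next.

## 4 Implicit renewal theory for arbitrary random matrices

### 4.1 Harmonic functions

Let $A,A_1,A_2,\dots$ be iid real $m\times m$ matrices and $\Pi_n=A_n\cdots A_1$. Let $\Gamma$ be the closed semigroup generated by the identity and the support of $A$. A subspace $W$ is *invariant* if $AW\subset W$ a.s. We call $A$ *irreducible* if $\{0\}$ and $\mathbb R^m$ are the only invariant subspaces.

A *subquotient* is the quotient of two nested invariant subspaces, identified with an orthogonal complement. For a subquotient $W$, let $\Pi_n^W$ be the induced map and
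$$k_W(s)=\lim_n\big(\mathbb E\|\Pi_n^W\|^s\big)^{1/n}=\inf_n\big(\mathbb E\|\Pi_n^W\|^s\big)^{1/n},\qquad k=k_{\mathbb R^m}.$$
Fix $\kappa>0$. We call $W$ *subcritical* if $k_W(\kappa)<1$, *critical* if $k_W(\kappa)=1$, and *power-bounded* if $\sup_n\mathbb E\|\Pi_n^W\|^\kappa<\infty$. Our conditions are:

- **(M-1)** $\mathbb E\|A\|^\kappa\log^+\|A\|<\infty$.
- **(M-2)** $k(\kappa)=1$, and $k(s)<1$ for some $s\in(0,\kappa)$. By Hölder's inequality, the latter then holds for all such $s$.
- **(M-3)** For every critical subquotient $W$ and every real $\tau\ne0$, some $\gamma\in\Gamma$ has spectral radius $\varrho>0$ on $W$ with $\varrho^{i\tau}$ outside the multiplicative group generated by its *phases*. These are the numbers $\lambda/\varrho$, where $\lambda$ is an eigenvalue of $\gamma$ on $W$ of modulus $\varrho$.

Conditions (M-1) and (M-2) are in force throughout this section.

For $m=1$, (M-3) says that $\log|A|$, given $A\ne0$, is nonarithmetic. It holds whenever $\Gamma$ contains uncountably many multiples of one invertible matrix. For irreducible $A$, it holds if the spectral radii of the elements of $\Gamma$ with real dominant eigenvalues generate a dense subgroup of $(0,\infty)$. This is automatic in the invertible, strongly irreducible and proximal case with $m\ge2$ [15, Sect. 2].

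Put $q=\kappa\vee1$, $\delta=\kappa\wedge1$ and $\omega(x,y)=|y|^\delta(|x|+|y|)^{\kappa-\delta}$. Let $\mathcal H$ be the class of positively $\kappa$-homogeneous functions with
$$|f(x+y)-f(x)|\le C\omega(x,y).$$
Equivalently, $f$ is $\kappa$-homogeneous and $\delta$-Hölder on the unit sphere $S$. Call $f$ *harmonic* if $\mathbb Ef(Ax)=f(x)$ for all $x$.

**Lemma 4.1.**

(a) The set $W_b=\{x:\sup_n\mathbb E|\Pi_nx|^\kappa<\infty\}$ is an invariant, power-bounded subspace. It carries every finite measure $\sigma$ with $\sup_n\int\mathbb E|\Pi_nx|^\kappa\sigma(dx)<\infty$.

(b) Let $W$ be invariant and $\mathbb R^m/W$ subcritical. Then $W$ is critical. If $W$ is power-bounded, so is $\mathbb R^m$.

(c) There is a nonzero, even, harmonic $h\in\mathcal H$ with $h\ge0$ and $h^{1/q}$ subadditive. Its zero set $U$ is a proper invariant subspace, $h$ is constant on cosets of $U$, and $h(x)\asymp\mathrm{dist}(x,U)^\kappa$. If $\mathbb R^m$ is power-bounded, then $U$ is subcritical. If $A$ is irreducible, then $U=\{0\}$ and $\mathbb E|\Pi_nx|^\kappa\asymp|x|^\kappa$ uniformly in $n$.

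*Proof.* (a) Clearly $W_b$ is a subspace. Let $W$ be the span of the support of $\sigma$. By compactness, $\int|Yx|^\kappa\sigma(dx)\ge c\|Y|_W\|^\kappa$ for all matrices $Y$, whence $W\subset W_b$. Taking for $\sigma$ the law of $Ax$ with $x\in W_b$ proves invariance. Power-boundedness follows by using a basis of $W_b$.

(b) The functional $N(Y)=(\mathbb E\|Y\|^\kappa)^{1/q}$ is subadditive. Expanding the off-diagonal block of $\Pi_n$ and using independence, we bound its $N$-value by
$$\sum_{j=1}^nN(\Pi^W_{n-j})\,N(A)\,N(\Pi_{j-1}^{\mathbb R^m/W}).$$
This is bounded if $W$ is power-bounded. It decays exponentially if $W$ is subcritical, which would contradict $k(\kappa)=1$.

(c) For $z\in(0,1)$, put $h_z(x)=\sum_{n\ge0}z^n\,\mathbb E|\Pi_nx|^\kappa$ and $c_z=\max_Sh_z$. Since $\mathbb E\|\Pi_n\|^\kappa\ge1$, we have $c_z\ge c/(1-z)$. The functions $(h_z/c_z)^{1/q}$ are even, subadditive and homogeneous, hence equicontinuous. Let $h$ be a limit point of $h_z/c_z$ as $z\uparrow1$. It is harmonic because $z\,\mathbb Eh_z(Ax)=h_z(x)-|x|^\kappa$. Subadditivity, harmonicity and compactness give the first assertions on $U$.

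In the power-bounded case, $c_z\le C/(1-z)$. Thus $(1-z)\sum_n z^n\,\mathbb E\|\Pi_n^U\|^\kappa\to0$ along a subsequence, and some $\mathbb E\|\Pi_n^U\|^\kappa$ is less than $1$. The last assertion follows from $\mathbb Eh(\Pi_nx)=h(x)$. ∎

### 4.2 A Choquet–Deny theorem

Let $\mathcal G$ denote the bounded Lipschitz functions on $\mathbb R^m$ that vanish near $0$. We consider measures on $\mathbb R^m\setminus\{0\}$ that are finite away from $0$, with convergence tested on $\mathcal G$. Such a measure $\nu$ is *invariant* if $\nu(g)=\int\mathbb Eg(Ax)\,\nu(dx)$ for $g\in\mathcal G$. The identity then holds for all measurable $g\ge0$ with $g(0)=0$. The measure is *homogeneous* if $\nu(\lambda\,\cdot)=\lambda^{-\kappa}\nu$ for all $\lambda>0$.

**Proposition 4.2.** Assume (M-3) and that $\mathbb R^m$ is power-bounded. Then every invariant $\nu$ with $\sup_{t>0}t^\kappa\nu(|x|>t)<\infty$ is homogeneous.

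*Proof.* Let $\nu\neq0$. The span $W$ of its support is invariant, so $\Gamma$ acts from the right on $\mathcal L=\mathrm{Hom}(W,\mathbb R^m)$.

*Step 1: normalization.* Let $H(Y)$, $Y\in\mathcal L$, be a limit point of $(1-z)\sum_n z^n\,\mathbb E\|Y\Pi_n\|^\kappa$ as $z\uparrow1$. As in Lemma 4.1(c), $H$ is $\kappa$-homogeneous, $H^{1/q}$ is subadditive, and $\mathbb EH(YA)=H(Y)$. Invariance of $\nu$ gives
$$\nu(|Yx|>1)=\mathbb E\,\nu(|Y\Pi_nx|>1)\le C\,\mathbb E\|Y\Pi_n\|^\kappa .$$
Hence $H>0$ away from $0$, and $H(Y)\asymp\|Y\|^\kappa$.

For $g\in\mathcal G$, the function $F(Y)=\int g(Yx)\,\nu(dx)$ satisfies $F(0)=0$ and
$$\mathbb EF(YA)=F(Y),\qquad |F(Y)-F(Y')|\le C_0\|Y-Y'\|^{\delta/2}(\|Y\|+\|Y'\|)^{\kappa-\delta/2}.$$
The bound uses $\int_{|x|>u}|x|^{\delta/2}\,d\nu\le Cu^{\delta/2-\kappa}$. Let $\mathcal F$ be the set of all functions with these three properties. It is compact under locally uniform convergence and stable under $F\mapsto\lambda^{-\kappa}F(\lambda\,\cdot)$.

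Fix $a\in\mathbb R$. For $F\in\mathcal F$ and $Y\ne0$, define
$$\psi_{F,Y}(s)=(F/H)(e^{s+a}Y)-(F/H)(e^sY),\qquad s\in\mathbb R.$$
These functions are uniformly bounded, and for $\eta\le1/2$,
$$\|Y'-Y\|\le\eta\|Y\|\quad\Longrightarrow\quad\sup_s|\psi_{F,Y'}(s)-\psi_{F,Y}(s)|\le C\eta^{\delta/2}.\tag{4.1}$$

*Step 2: a maximum principle.* By scaling, every $\psi_{F,Y}$ arises from some pair with $\|Y\|=1$. By compactness, some $\psi=\psi_{F,Y}$ has maximal norm in $L^2(e^{-|s|}ds)$. Now
$$\psi=\mathbb E\Big[\frac{H(Y\Pi_n)}{H(Y)}\,\psi_{F,Y\Pi_n};\,Y\Pi_n\ne0\Big],$$
and the weights have mean one. Strict convexity of the norm and (4.1) yield
$$\psi_{F,Y\gamma}=\psi\qquad\text{for all }\gamma\in\Gamma\text{ with }Y\gamma\ne0.\tag{4.2}$$

*Step 3: almost periods.* Put $W'=W/\bigcap_{\gamma\in\Gamma}\ker Y\gamma$. This subquotient is critical, because
$$0<H(Y)=\mathbb EH(Y\Pi_n)\le C\,\mathbb E\|\Pi_n^{W'}\|^\kappa.$$
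Let $\gamma\in\Gamma$ have spectral radius $\varrho>0$ and distinct phases $\zeta_j$ on $W'$. Choose $\gamma_0\in\Gamma$ such that $Y\gamma_0$ does not annihilate a given dominant complex eigenvector of $\gamma$. The Jordan decomposition gives
$$Y\gamma_0\gamma^n=\varrho^nn^{D}\Big(\sum_j\zeta_j^nY_j+o(1)\Big)$$
for some integer $D\ge0$ and operators $Y_j$, not all zero. The sum stays away from $0$ along a subsequence.

Let $l\in\mathbb N$ be such that $\eta_l=\max_j|\zeta_j^l-1|$ is small. Along the subsequence, $Y\gamma_0\gamma^{n+l}$ and $\varrho^lY\gamma_0\gamma^n$ have relative distance at most $C\eta_l+o(1)$. By (4.1) and (4.2),
$$\sup_s|\psi(s+l\log\varrho)-\psi(s)|\le C\eta_l^{\delta/2}.\tag{4.3}$$
By symmetry this also holds for negative $l$.

The integers $l$ with $\eta_l$ below a given bound are relatively dense, and (M-3) provides a $\gamma$ with $\varrho\ne1$. So $\psi$ is almost periodic in the sense of Bohr. Suppose that its Bohr coefficient at some $\tau\ne0$ is nonzero. Then, for every $\gamma$ as above, (4.3) shows that $\eta_l\to0$ forces $\varrho^{i\tau l}\to1$. Thus $(\zeta_j^l)_j\mapsto\varrho^{i\tau l}$ is a continuous character of a subgroup of a torus. It extends to the torus, so $\varrho^{i\tau}$ is a product of integer powers of the $\zeta_j$. This contradicts (M-3).

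Hence $\psi$ is constant. The constant is zero, since $F/H$ is bounded. By maximality, all $\psi_{F,Y}$ vanish, for every $a$. Taking for $Y$ the inclusion of $W$ gives $\int g(e^ax)\,\nu(dx)=e^{\kappa a}\nu(g)$. ∎

### 4.3 The implicit renewal theorem

**Proposition 4.3.** Assume (M-3) and that $\mathbb R^m$ is power-bounded. Let $Z,R$ be random vectors such that $Z$ is independent of $A$ and
$$AZ+R\overset d=Z,\qquad\sup_{t>0}t^\kappa\,\mathbb P(|Z|>t)<\infty,\qquad\mathbb E\,\omega(AZ,R)<\infty.$$
Then $\nu_t=t^\kappa\,\mathbb P(Z/t\in\cdot)$ converges to a homogeneous measure as $t\to\infty$.

*Proof.* The family $(\nu_t)$ is relatively compact. Let $\nu$ be a limit point.

*Step 1: invariance.* For $g\in\mathcal G$, the variable $t^\kappa|g((AZ+R)/t)-g(AZ/t)|$ is bounded by $C\omega(AZ,R)$ and vanishes for large $t$. Also $|\nu_t(g(A\,\cdot))|\le C\|A\|^\kappa$. Dominated convergence shows that $\nu$ is invariant.

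By Proposition 4.2, $\nu=\sigma(dx)\,r^{-\kappa-1}dr$ in polar coordinates. Invariance means that
$$\int_S\mathbb Ef(Ax)\,\sigma(dx)=\sigma(f)\tag{4.4}$$
for all $\kappa$-homogeneous measurable $f$ that are bounded on $S$.

*Step 2: a conservation law.* We claim that every harmonic $f\in\mathcal H$ satisfies
$$\int_S\mathbb E\big[f(Ax)\log|Ax|\big]\,\sigma(dx)=\mathbb E\big[f(AZ+R)-f(AZ)\big].\tag{4.5}$$
Let $\xi(r)=1\wedge(2-r)^+$ and $f_t(x)=f(x)\xi(|x|/t)$. Then $|f_t(x+y)-f_t(x)|\le C\omega(x,y)$ uniformly in $t$. So $\mathbb E[f_t(AZ+R)-f_t(AZ)]$ tends to the right side of (4.5). By the fixed-point equation and harmonicity, the same expectation equals
$$\mathbb E\int f(Ax)\big(\xi(|x|)-\xi(|Ax|)\big)\,\nu_t(dx).$$
For fixed $A$, the integrand is bounded and continuous and vanishes near $0$. It is at most $C(1+\|A\|^\kappa)$ in modulus for $|x|\ge1$. For $|x|<1$, it is at most $C\|A\|^\kappa|x|^\kappa\mathbf 1_{\{|x|>1/\|A\|\}}$. The inner integral is therefore dominated by $C(1+\|A\|^\kappa\log^+\|A\|)$. Pass to the limit and use $\int_0^\infty(\xi(r)-\xi(ar))\,dr/r=\log a$ to obtain (4.5).

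*Step 3: uniqueness.* Let $\mu$ be the difference of the angular parts of two limit points. Take $h$ and $U$ from Lemma 4.1(c), and suppose that $w=|\mu|(h)>0$. Consider on $S\setminus U$ the Markov chain that moves from $x$ to $x'=Ax/|Ax|$, with $A$ drawn according to the density $h(Ax)/h(x)$. Denote its kernel by $\mathcal Q$.

By (4.4), $h\mu$ is $\mathcal Q$-invariant, and hence so are its positive and negative parts. Start the chain from $h|\mu|/w$ and write $\mathbb E_*$ for expectation. The chain is stationary and a.s. preserves the sign $\varsigma=d\mu/d|\mu|$.

Given $\eta>0$, choose a Lipschitz function $v:S\to[-1,1]$ with $\mathbb E_*|v-\varsigma|(x)\le\eta$. Extend $hv$ homogeneously. By power-boundedness, the functions $x\mapsto\mathbb E(hv)(\Pi_nx)$ belong to $\mathcal H$ with a common constant. A limit point $f$ of their Cesàro means is harmonic and satisfies $|f|\le h$. Since $\mathcal Q$ is an $L^1$-contraction fixing $\varsigma$, we have $\mathbb E_*|f/h-\varsigma|(x)\le\eta$.

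The right side of (4.5) does not depend on the limit point. Therefore
$$0=\int\mathbb E[f(Ax)\log|Ax|]\,\mu(dx)=w\,\mathbb E_*\big[(\varsigma f/h)(x')\log|Ax|\big].$$
By (M-1), $\log|Ax|$ is $\mathbb E_*$-integrable, and $\eta\to0$ gives $\mathbb E_*\log|Ax|=0$. Stationarity yields $\mathbb E_*\log|\Pi_nx|=0$ for all $n$. For $0<s<\kappa$, Jensen's inequality now gives
$$1\le\mathbb E_*|\Pi_nx|^{s-\kappa}\le C\,\mathbb E\|\Pi_n\|^s,$$
contrary to (M-2).

So $\mu$ is carried by $U$. By (4.4), $|\mu(f)|\le C\,\mathbb E\|\Pi_n^U\|^\kappa\to0$ for every $f\in\mathcal H$. Hence $\mu=0$. ∎

## 5 Main results

We begin with two results that need no linear structure.

**Theorem 5.1.** For every unbounded gauge,
$$\beta\le\vartheta_*\le\vartheta^*\le\alpha.$$
If $(G_p)$ holds for some $p>\alpha$, then for each $\varepsilon>0$ there are $c,C$ such that
$$c\lambda^{-\alpha-\varepsilon}\le\frac{T(\lambda t)}{T(t)}\le C\lambda^{-\beta+\varepsilon},\qquad\lambda,t\ge1.\tag{5.1}$$

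*Proof.* Lemma 3.1(a) gives $\beta\le\vartheta_*$. Lemma 3.1(b) gives $\vartheta^*\le\alpha$ and the left half of (5.1). The right half is Lemma 3.1(c). ∎

**Remark 5.2.** Let $V=d(x_0,\cdot)$, and let $\underline M(r),\overline M(r)$ be the infimum and supremum of $\Lambda_1$ on $\{V>r\}$. The bounds in [1, Thm. 5.3] are the roots $\alpha(r),\beta(r)$ of $\mathbb E\underline M(r)^s=1$ and $\mathbb E\overline M(r)^s=1$. The hypotheses made there imply that $V$ is unbounded, that every $s<\beta(r)$ is contracting, and that every $s>\alpha(r)$ is expanding. So $[\beta,\alpha]\subset[\beta(r),\alpha(r)]$.

For an affine map, the two factors approach the extreme singular values of the matrix as $r\to\infty$, and these agree only for similarities. In contrast, Theorem 5.5 gives $\alpha=\beta$ for irreducible matrices. The abstract comparison [1, Thm. 5.1] also applies to tails inherited from a heavy additive term, a regime we do not consider.

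A *Dini function* is a nonincreasing $\varepsilon:[1,\infty)\to[0,\infty)$ with $\int_1^\infty\varepsilon(t)\,dt/t<\infty$.

**Theorem 5.3.** Let $V$ be an unbounded gauge with $\beta>0$, and let $\kappa>0$. Suppose that

- **(E-1)** $V(\Psi(x))\le MV(x)+Q$ for nonnegative $M,Q$ with $\mathbb EM^\kappa\log^+M+\mathbb EQ^\kappa<\infty$;
- **(E-2)** $|\mathbb E\Lambda_1(x)^\kappa-1|\le\varepsilon(V(x))$ whenever $V(x)\ge1$, for some Dini function $\varepsilon$.

Then $\kappa$ is the exact tail index.

*Proof.* Replacing $V$ by $V^\kappa$, we may assume $\kappa=1$. Fix a contracting $\theta\in(0,1)$, with associated $n$.

Condition (E-1) passes to $\Psi_{n:1}$. So does (E-2): everywhere, and for any $t\ge1$,
$$|PV-V|\le\varepsilon(\sqrt t)\,V+C\sqrt t .$$
Apply $P^j$ for $j<n$ at a point with $V=t$ and sum. This gives $|P^nV-V|\le C(\varepsilon(\sqrt V)+V^{-1/2})V$ on $\{V\ge1\}$, and the factor is again a Dini function. We may thus assume $n=1$. By Lemma 3.1(a), (3.2) holds with $h=V$ for all large $t$.

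*Upper bound.* Put $\Delta=PV-V$ and $\eta(r)=\sum_{j\ge0}\varepsilon(2^jr)$, so that $\eta(r)\to0$. As $uT(u)\le K(u)$, a dyadic decomposition gives
$$\pi(|\Delta|;r<V\le t)\le2\eta(r)\sup_{r\le u\le t}K(u).\tag{5.2}$$
Fix a large $r$ with $4\eta(r)<b$. By (3.2) and (5.2),
$$b\sup_{[r,t]}K\le C+2\eta(r)\sup_{[r,t]}K .$$
Since $K$ is locally bounded, it is bounded. Thus $T(t)\le C/t$, and $\Delta$ is $\pi$-integrable.

*Positivity.* There are arbitrarily large $r$ with $K(r)\ge\frac12\sup_{u\ge r}K(u)>0$. For these, (3.2) and (5.2) give
$$\pi(\Delta)\ge(b-4\eta(r))K(r)>0.$$

*Lower bound.* Let $\lambda\in(0,1)$. On $\{\lambda t<V\le t\}$ we have $P\chi_t(V)\le Ct$. On $\{V\le\lambda t\}$ we use
$$\chi_t(V(\Psi(x)))\le2MV(x)\mathbf 1_{\{2MV(x)>t\}}+2Q\mathbf 1_{\{2Q>t\}},$$
together with $\pi(V;u<V\le u')\le C(1+\log(u'/u))$, which follows from the upper bound. Also $K(t)\le\lambda^{-\theta}tT(t)+\lambda^{1-\theta}K(t/\lambda)$. Inserting these estimates in the right half of (3.2) yields, as $t\to\infty$,
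$$\pi(\Delta)\le C\lambda^{-\theta}\,tT(\lambda t)+C\lambda^{1-\theta}+C\,\mathbb E\big[M(1+\log 2\lambda M);\,2\lambda M>1\big]+o(1).$$
Here $C$ does not depend on $\lambda$. For small $\lambda$, the second and third terms sum to less than $\pi(\Delta)/2$. Hence $\liminf tT(t)>0$. ∎

A *chart* is a measurable map $\phi:\mathbb X\to\mathbb R^m$ together with a random matrix $A$. Its *error* is
$$R(x)=\phi(\Psi(x))-A\phi(x).$$
The basic examples are $\phi=d(x_0,\cdot)$ with $m=1$, and the identity of $\mathbb X=\mathbb R^m$. From now on, $Z_n=\phi(X_n)$, $Z=Z_0$ and $T(t)=\mathbb P(|Z|>t)$.

**Theorem 5.4.** Suppose that $|R(x)|\le B$ for all $x$. Then the smallest subspace $W$ for which $\mathrm{dist}(Z,W)$ is a.s. bounded by a constant is invariant. Assume (M-1), $\mathbb EB^\kappa<\infty$, and (M-2) for the restriction of $A$ to $W$. Then the following hold.

(a) The tail index exists and equals $\kappa$. More precisely,
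$$c\,t^{-\kappa}\le T(t)\le C\,t^{-\kappa}(\log t)^{(\dim W-1)(\kappa\vee1)},\qquad t\ge2.$$

(b) The index is exact if and only if $\sup_n\mathbb E\|\Pi_n^W\|^\kappa<\infty$. Otherwise, $\mathbb E[|Z|^\kappa;|Z|\le t]/\log t\to\infty$.

(c) If the index is exact and the restriction of $A$ to $W$ satisfies (M-3), then $t^\kappa\,\mathbb P(Z/t\in\cdot)$ converges to a nonzero homogeneous measure. In particular, $\lim t^\kappa T(t)$ exists in $(0,\infty)$.

For irreducible $A$, the condition $W=\mathbb R^m$ just means that $Z$ is unbounded, and the index is then always exact.

*Proof. Step 0: reduction.* The space $W^\perp$ consists of those $y$ for which $\langle y,Z\rangle$ is bounded. For such $y$, we have $|\langle A_1^\top y,Z\rangle|\le C+|y|B_1$ a.s. By independence, $A^\top y\in W^\perp$ a.s., so $W$ is invariant.

Project $\phi$ onto $W$. This changes $Z$ by a bounded amount, and outside a $\pi$-null set it changes the error bound to $B+C\|A\|$. We may thus assume $W=\mathbb R^m$. For a proper invariant subspace $U$, the projection of $\phi$ onto $U^\perp$ is again a chart with error bound $B$, and no nonzero linear functional of it is bounded.

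We have
$$|Z_n-\Pi_nZ|\le B_{(n)}:=\sum_{j=1}^n\|A_n\cdots A_{j+1}\|B_j,\qquad\mathbb EB_{(n)}^\kappa<\infty.\tag{5.3}$$
Hence every $s<\kappa$ is contracting for the gauge $|\phi|$, and $\mathbb E|Z|^s<\infty$.

*Step 1: the lower bound.* Take $h,U$ from Lemma 4.1(c), and put $V=h(\phi)^{1/\kappa}\asymp\mathrm{dist}(\phi,U)$. This gauge is unbounded. By (5.3) in the quotient, it has $\beta>0$ and satisfies (E-1). Since $h\in\mathcal H$ is harmonic and constant on cosets of $U$, we have $|PV^\kappa-V^\kappa|\le C(1+V^{\kappa-\delta})$. This is (E-2) with $\varepsilon(t)=Ct^{-\delta}$. Theorem 5.3 gives
$$\mathbb P(\mathrm{dist}(Z,U)>t)\asymp t^{-\kappa}.\tag{5.4}$$

*Step 2: power-boundedness implies exactness.* In this case $U$ is subcritical. The projection $Z'_n$ of $Z_n$ onto $U$ satisfies $Z_n'=A_nZ'_{n-1}+S_n$, where
$$|S_n|\le\|A_n\|\,\mathrm{dist}(Z_{n-1},U)+B_n .$$
By (5.4), $\mathbb P(|S_n|>t)\le Ct^{-\kappa}$ for all $t>0$. Choose $z\in(0,1)$ with $z^\kappa>k_U(\kappa)$. By independence,
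$$\mathbb P\Big(\Big|\sum_{j=1}^nA_n\cdots A_{j+1}S_j\Big|>\frac t{1-z}\Big)\le\sum_{j=1}^n\mathbb P\big(|A_n\cdots A_{j+1}S_j|>tz^{n-j}\big)\le Ct^{-\kappa}\sum_{l\ge0}z^{-\kappa l}\,\mathbb E\|\Pi_l^U\|^\kappa .$$
The series converges, and $\Pi_nZ_0'\to0$ in probability. So $T(t)\le Ct^{-\kappa}$.

*Step 3: the converse.* Suppose that $\mathbb E[|Z|^\kappa;|Z|\le t]\le C_1\log t$ along some sequence $t\to\infty$. This holds in particular if the index is exact. Define measures on $S$ by
$$\sigma_t(f)=\frac1{\log t}\,\mathbb E\big[|Z|^\kappa f(Z/|Z|);\,0<|Z|\le\sqrt t\,\big],$$
and let $\sigma$ be a weak limit point along that sequence.

If $|Z|\le\sqrt t$ and $\|\Pi_n\|+B_{(n)}\le\sqrt t$, then $|Z_n|\le t$. Moreover $|\Pi_nZ|^\kappa\le2^\kappa(|Z_n|^\kappa+B_{(n)}^\kappa)$. Independence and Fatou's lemma give
$$\int\mathbb E|\Pi_nx|^\kappa\,\sigma(dx)\le2^\kappa C_1\qquad\text{for all }n.$$
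By Lemma 4.1(a), $\sigma$ is carried by $W_b$.

Suppose that $\mathbb R^m$ is not power-bounded. Then $\mathbb R^m/W_b$ is critical, by Lemma 4.1(b). Step 1, applied to the quotient chart, shows that $D=\mathrm{dist}(Z,W_b)$ satisfies $\mathbb P(D>u)\ge cu^{-\kappa}$ for $u\ge1$. Consequently,
$$\mathbb E[D^\kappa;|Z|\le\sqrt t\,]\ge\mathbb E(D\wedge t^{1/4})^\kappa-t^{\kappa/4}\,T(\sqrt t)\ge c\log t-o(1),$$
where we used $\mathbb E|Z|^{3\kappa/4}<\infty$. So $\sigma$ charges the complement of $W_b$, a contradiction. This proves (b).

*Step 4: the upper bound.* We prove the bound for all quotient charts, critical or not, by induction on their dimension $m$. In the irreducible critical case it follows from Step 2. In the subcritical case it follows from Lemma 3.1(a), because $\kappa$ is then contracting.

Otherwise, let $W_1$ be a minimal nonzero invariant subspace, and write $Z=Z'+\bar Z$ with $Z'\in W_1$ and $\bar Z\perp W_1$. By induction, $\mathbb P(|\bar Z|>t)\le Ct^{-\kappa}\log^at$ with $a=(m-2)q$.

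On $W_1$, take $h$ from Lemma 4.1(c) if $W_1$ is critical, and $h=|\cdot|^\kappa$ if not. Let $\theta=1/2$. For some $n$ and $b>0$,
$$\mathbb Eh(\Pi_nx)\le h(x),\qquad\mathbb Eh(\Pi_nx)^\theta\le(1-b)h(x)^\theta,\qquad x\in W_1.$$
Write $Z_n'=\Pi_nZ'+S'$, so that $|S'|\le\|\Pi_n\||\bar Z|+B_{(n)}$. Put
$$I(t)=\mathbb E\varphi_t(h(Z')),\quad J(t)=\mathbb E\varphi_t(h(S')),\quad K(t)=t^{1-\theta}\,\mathbb E[h(Z')^\theta;h(Z')>t].$$
As $\varphi_t(\lambda u)\le(1\vee\lambda)\varphi_t(u)$, the bound on $\bar Z$ gives $J(t)\le C\log^{a+1}t$.

By (3.1), $\mathbb E\varphi_t(h(\Pi_nZ'))\le I-bK$. The function $\varphi_t(h)^{1/q}$ is subadditive, being a concave increasing function of $h^{1/q}$ that vanishes at $0$. Minkowski's inequality therefore yields
$$I^{1/q}\le(I-bK)^{1/q}+J^{1/q},\qquad\text{whence}\qquad K\le CI^{1-1/q}J^{1/q}.$$
Since $tI'(t)=(1-\theta)K(t)$ a.e., we obtain $t\,(I^{1/q})'\le CJ^{1/q}$. Integration gives $I^{1/q}\le C(\log t)^{1+(a+1)/q}$. Substituting back,
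$$t\,\mathbb P(h(Z')>t)\le K(t)\le C\log^{a+q}t .$$
This completes (a).

*Step 5: convergence.* We have $\mathbb E\,\omega(AZ,R(X_0))<\infty$, by independence, Hölder's inequality and $\mathbb E|Z|^{\kappa-\delta}<\infty$. So Proposition 4.3 applies, and the limit is nonzero by (a). ∎

The hypotheses of [1, Thm. 5.4] give such a chart with $\phi=d(x_0,\cdot)$, $A=M$ and $B=\overline R+Mr$, in the notation used there. The next result allows much larger errors.

**Theorem 5.5.** Let $A$ be irreducible and satisfy (M-2), and let $Z$ be unbounded. Suppose that

- $|R(x)|\le B(1+|\phi(x)|)$, where $\mathbb E(\|A\|+B)^p<\infty$ for some $p>\kappa$;
- $R(x)/|\phi(x)|\to0$ in probability as $|\phi(x)|\to\infty$.

Then the following hold.

(a) The gauge $|\phi|$ has $\alpha=\beta=\kappa$.

(b) Under (M-3), $T(\lambda t)/T(t)\to\lambda^{-\kappa}$ for all $\lambda>0$.

(c) If $\varepsilon(t)=\sup_{|\phi(x)|\ge t}\big(\mathbb E|R(x)|^\kappa/|\phi(x)|^\kappa\big)^{1/q}$ is a Dini function, then the index is exact. If also (M-3) holds, then $t^\kappa\,\mathbb P(Z/t\in\cdot)$ converges to a nonzero homogeneous measure.

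*Proof.* (a) Condition $(G_p)$ holds with $L=1+\|A\|+B$. By induction on $n$,
$$\big(\phi(\Psi_{n:1}(x))-\Pi_n\phi(x)\big)/|\phi(x)|\to0$$
in probability as $|\phi(x)|\to\infty$. Indeed, the error of each step is $O(B)$ on bounded sets and relatively small elsewhere. By domination, the convergence holds in $L^p$. Thus every $s<\kappa$ is contracting.

Let $0<s'<\kappa<s\le p$ and $|u|=1$. By Lemma 4.1(c) and Hölder's inequality, for some $a\in(0,1)$,
$$c\le\mathbb E|\Pi_nu|^\kappa\le(\mathbb E|\Pi_nu|^s)^a\,(\mathbb E\|\Pi_n\|^{s'})^{1-a}.$$
The last factor tends to $0$, so $\inf_u\mathbb E|\Pi_nu|^s\to\infty$. Hence $s$ is expanding, and Theorem 5.1 gives (a).

(b) Let $\nu_t=\mathbb P(Z/t\in\cdot)/T(t)$ for $t\ge1$, and fix $0<\epsilon<(p-\kappa)\wedge\kappa/2$. By (5.1),
$$\nu_t(|x|>u)\le C\,(u^{-\kappa+\epsilon}\vee u^{-\kappa-\epsilon}),\qquad u>0.\tag{5.5}$$
So the family is relatively compact, and any limit point $\nu$ as $t\to\infty$ also satisfies (5.5).

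To see that $\nu$ is invariant, let $g\in\mathcal G$ and $\eta\in(0,1)$. We split $\mathbb E|g(Z_1/t)-g(A_1Z/t)|$ into three parts.

- The event $\{\eta t<|Z|\le t/\eta\}$ contributes $o(T(t))$, because the error is sublinear.
- The event $\{|Z|>t/\eta\}$ contributes at most $C\eta^{\kappa-\epsilon}T(t)$.
- On $\{|Z|\le\eta t\}$, the integrand vanishes unless $L_1(1+|Z|)>ct$. By Markov's inequality and Lemma 3.1(b), the contribution is at most $C\eta^pT(\eta t)\le C\eta^{p-\kappa-\epsilon}T(t)$ for large $t$.

The total is thus $o(T(t))$. Since $|\nu_t(g(A\,\cdot))|\le C(1+\|A\|)^p$, invariance follows by dominated convergence.

Next, take $h\asymp|\cdot|^\kappa$ from Lemma 4.1(c) and $\theta=1/2$. Choose $n$ with $\mathbb Eh(\Pi_nx)^\theta\le(1-b)h(x)^\theta$, and form $D_t$ for the linear chain $x\mapsto\Pi_nx$. By (3.1), $D_t\ge bt\mathbf 1_{\{h>t\}}$ everywhere. Also $D_1\le C(|x|^p\wedge|x|^{\kappa/2})$, so $\nu(D_1)<\infty$ by (5.5).

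The function $\varphi_t(h)-\varphi_1(h)$ vanishes near $0$ and is $\nu$-integrable. Invariance gives $\nu(D_t)=\nu(D_1)$ for all $t>0$. Hence $t\,\nu(h>t)$ is bounded, and $\nu$ is homogeneous by Proposition 4.2.

In particular, $\nu$ charges no sphere. So $\nu(|x|>1)=1$ and $\nu(|x|>\lambda)=\lambda^{-\kappa}$. As this holds for every limit point, (b) follows.

(c) For $|\phi(x)|\ge1$, Hölder's inequality gives
$$\mathbb E\,\omega(A\phi(x),R(x))\le C\varepsilon(|\phi(x)|)\,|\phi(x)|^\kappa .$$
Thus the gauge $h(\phi)^{1/\kappa}\asymp|\phi|$ satisfies the hypotheses of Theorem 5.3, and $T(t)\asymp t^{-\kappa}$. The same bound and a dyadic decomposition then give $\mathbb E\,\omega(AZ,R(X_0))<\infty$. Now apply Proposition 4.3. ∎

**Remark 5.6.** We have not been able to decide whether $T$ is regularly varying in the non-exact case of Theorem 5.4, even under (M-3). Example (iv) in Subsection 6.3 shows that this is false once the errors are only Dini-small.

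## 6 Examples

### 6.1 Affine recursions with arbitrary matrices

For affine maps, Theorem 5.4 can be stated in terms of the coefficients alone.

**Corollary 6.1.** Let $\Psi(x)=Ax+B$ on $\mathbb R^m$ satisfy (M-1), (M-2) and $\mathbb E|B|^\kappa<\infty$. Suppose that no proper affine subspace is a.s. invariant under $\Psi$. Then all conclusions (a)–(c) of Theorem 5.4 hold with $\mathbb R^m$ in place of $W$.

*Proof.* The support of $\pi$ is a.s. mapped into itself, so its affine hull is $\mathbb R^m$. Its image in $\mathbb R^m/W$ is bounded, affinely spanning, and invariant under the induced affine maps. Hence the norms $\|\Pi_n^{\mathbb R^m/W}\|$ are bounded by a constant. For $0<s<\kappa$, this gives $k_{\mathbb R^m/W}(\kappa)\le k(s)<1$. By Lemma 4.1(b), $W$ is critical, and it is power-bounded if and only if $\mathbb R^m$ is. ∎

In particular, for irreducible matrices and maps without a common fixed point, the tail is always of exact order $t^{-\kappa}$. Under (M-3), Kesten's limit exists and is nonzero, with neither proximality nor invertibility. This addresses the question raised in [18].

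### 6.2 Maps of the line with two slopes

Following [2], let $\Psi(x)$ be within distance $B$ of $a_+x$ for $x\ge0$ and of $a_-x$ for $x\le0$. Then
$$\phi(x)=\begin{pmatrix}x^+\\x^-\end{pmatrix},\qquad A=\begin{pmatrix}(a_+)^+&(a_-)^-\\(a_+)^-&(a_-)^+\end{pmatrix}$$
is a chart with error bound $B$.

Consider the unilateral case $a_+\ge0$, $\mathbb P(a_-<0)>0$, with equal exponents:
$$\mathbb Ea_+^\kappa=\mathbb E((a_-)^+)^\kappa=1,\qquad\mathbb P(a_+=1)<1.$$
This case is left open in [2], where an extra factor in the tail is suggested. Assume (M-1), $\mathbb EB^\kappa<\infty$, and that $\pi$ is unbounded below. Then $\pi$ is also unbounded above, so $W=\mathbb R^2$. Each column of $A$ has at most one nonzero entry, whence
$$\mathbb E|\Pi_ne_1|^\kappa=1,\qquad\mathbb E|\Pi_ne_2|^\kappa=1+n\,\mathbb E((a_-)^-)^\kappa .$$
The same computation with $s<\kappa$ gives (M-2). By Theorem 5.4, the tail index is $\kappa$ but is not exact, and the extra factor is at most $C(\log t)^{\kappa\vee1}$.

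### 6.3 Sharpness

Let $\log M$ be bounded and nonarithmetic, with $\mathbb EM^\kappa=1$. The chain $Y_n=e^2\vee M_nY_{n-1}$ has stationary tail $\mathbb P(Y>y)\sim cy^{-\kappa}$, by the Cramér–Lundberg estimate [13, Ch. XII]. Write $u=\log y$, and take $\kappa=1$ except in (iii).

In (i) and (ii) we conjugate the chain by
$$x=\exp\int_0^ua(v)\,dv,$$
where $a$ is positive, bounded and bounded away from $0$. The resulting maps are Lipschitz, and we use the gauge $V(x)=x$.

**(i) Both bounds of Theorem 5.1 can be attained at once.** Given $0<\beta_0<\alpha_0$, choose a smooth $a$ with values in $[1/\alpha_0,1/\beta_0]$ and $a'\to0$. Let it rest at each endpoint for so long that both are limit points of $u^{-1}\int_0^ua$. Then $\vartheta_*=\beta_0$ and $\vartheta^*=\alpha_0$. Since $\Lambda_1(x)=M^{a(u)}(1+o(1))$, we also have $\beta=\beta_0$ and $\alpha=\alpha_0$.

**(ii) The Dini condition cannot be weakened.** Let $\varepsilon(t)\downarrow0$ with $\int_1^\infty\varepsilon(t)\,dt/t=\infty$, and let $|\log M|\le c_0$. Put $a(v)=1+(1\wedge\varepsilon(e^{2v+2c_0}))$. Then $\Psi(x)=Mx\,(1+O(\varepsilon(x)))$, but
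$$xT(x)\sim c\exp\int_0^u(a(v)-1)\,dv\to\infty.$$

**(iii) The logarithmic power in Theorem 5.4 is optimal for $\kappa\ge1$.** Let $J$ be the nilpotent $m\times m$ Jordan block. Put $\phi(y)=ye^{uJ}e_m$ and $A=Me^{(\log M)J}$. The error is bounded, $W=\mathbb R^m$, and $k(s)=\mathbb EM^s$. As $|\phi(y)|\asymp yu^{m-1}$, we obtain $T(t)\asymp t^{-\kappa}(\log t)^{(m-1)\kappa}$.

**(iv) Irreducibility cannot be dropped from Theorem 5.5.** Keep $A$ from (iii) with $m=2$; it satisfies (M-1)–(M-3). The function $w(u)=\sqrt u\,\sin\log u$ solves $w''=-5w/(4u^2)$. Put $v=(w,w')^\top$ and $\phi(y)=y\,v(u)$. Then $v'=Jv+O(|v|/u^2)$, so the error is $O(|\phi|/\log^2|\phi|)$, which is Dini-small.

The function $t(u)=e^u|v(u)|$ increases for $u\ge2$. Therefore $t(u)\,T(t(u))\sim c|v(u)|$, and the tail index is $1$. At the zeros $u_j=e^{j\pi}$ of $w$, for each fixed $b$,
$$|v(u_j)|=u_j^{-1/2}\to0,\qquad\frac{|v(u_j+b)|}{|v(u_j)|}\to\sqrt{1+b^2}.$$
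So $T$ is not regularly varying, and even the lower bound $T(t)\ge c/t$ fails.
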